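# Potential-independent instability of strongly gravitating Q-balls and boson stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the radial stability of gravitating Q-balls and boson stars without specifying the potential, extending the numerical work of Tamaki and Sakai. For every nonnegative potential, a nodeless star with central redshift $z_c$ and central field $\phi_0$ has at least $\ln(1+z_c)/4.4-1$ growing modes. It also obeys $\ln(1+z_c)>4\pi G\phi_0^2$, with optimal coefficient. Stable stars therefore have $z_c<81$ and $\phi_0<0.56\,G^{-1/2}$. For every potential that is nonnegative at large field, a large $\phi_0$ forces a universal self-similar core and at least $(4\sqrt3-o(1))G\phi_0^2$ growing modes.

## I. Introduction

A scalar field with a $U(1)$ symmetry can form Q-balls, which are bound by self-interaction [1], and boson stars, which are bound by gravity [2]. In flat spacetime the sign of $dQ/d\omega$ decides stability [3]. With gravity, stability has been studied model by model, through the pulsation equations [4,5] or through catastrophe theory [6].

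Tamaki and Sakai [7] treated both kinds of object with the potential

$$V_3=\tfrac12m^2\phi^2-\mu\phi^3+\lambda\phi^4. \tag{1.1}$$

From numerical solution sequences they concluded that stability is lost, whatever the parameters, once the peak of $|g^{rr}-1|$ is of order one. They also found that Q-balls then behave like boson stars.

Later numerical work shows why a general statement is delicate. Self-interaction can restore stability at high density [8], and the resulting stable islands depend on the potential [9]. Stable stars can reach $GM/R\simeq0.35$ [10], and an extremum of the mass need not signal a zero mode [11]. On the other hand, stable stars were found to have sub-Planckian fields in several models [12]. Whether gravity limits localized field excursions in general has been discussed in [13].

Rigorous results exist for fluids. Hadžić, Lin and Rein proved instability at sufficiently large central redshift [14], and the number of growing modes diverges with the redshift [15]; see [16] for liquid stars. These theorems fix the equation of state and give no explicit threshold.

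The purpose of this paper is to prove that strong gravity destabilizes scalar stars, with constants that do not depend on the potential. Let $N_u$ be the number of growing radial modes, and put $\Phi=4\pi G\phi_0^2$. For every $V\ge0$ we show that

$$\sqrt{\ln^2(1+z_c)+\Phi}\le4.4\,(N_u+1),\qquad \ln(1+z_c)>\Phi. \tag{1.2}$$

For every $V$ that is nonnegative at large field, including (1.1) with any $\lambda>0$, we show that

$$N_u\ge\frac{\sqrt3}{\pi}\,\Phi-O\!\left(\sqrt{\Phi\ln\Phi}\right)\qquad(\Phi\to\infty). \tag{1.3}$$

We know of no earlier bounds of this kind for scalar stars.

In Sec. II we reduce the problem to one Sturm–Liouville equation from which the potential has dropped out. In Sec. III we prove (1.2) and (1.3). Section IV contains our conclusions.

## II. Analysis method for a general potential

### A. Equilibrium field equations

The action is

$$\mathcal S=\int d^4x\sqrt{-g}\left[\frac{\mathcal R}{16\pi G}-\frac12\partial_\mu\boldsymbol\phi\cdot\partial^\mu\boldsymbol\phi-V(\phi)\right],$$

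where $\boldsymbol\phi$ has two real components and $\phi=|\boldsymbol\phi|$. The function $V$ is smooth, with $V(0)=V_\phi(0)=0$ and $V_{\phi\phi}(0)=m^2$. Equilibria have the form

$$\boldsymbol\phi=\phi(r)(\cos\omega t,\sin\omega t),$$

with metric $-\alpha^2dt^2+A^2dr^2+r^2d\Omega_2^2$.

By a *star* we mean a solution with a regular center, $\alpha(\infty)=A(\infty)=1$ and $0<\omega<m$. As in [7], $\phi$ is positive and nonincreasing. It has the usual tail $\phi_r/\phi\to-\sqrt{m^2-\omega^2}$. We write $\phi_0=\phi(0)$ and $1+z_c=1/\alpha(0)$.

In derivations we set $8\pi G=1$, so that $\Phi=\phi_0^2/2$. A prime denotes $d/d\tau$, where $d\tau=A\,dr/r$ and $-\infty<\tau<\infty$. Define

$$n=\frac{r'}r=\frac1A,\quad H=\frac{\alpha'}\alpha,\quad \Theta=H+n,\quad S=H-n,\quad w=r\alpha,$$

$$k=\frac{\omega^2r^2\phi^2}{2\alpha^2},\quad g=\frac{\phi'^2}2,\quad v=r^2V,\quad D=H^2+g.$$

Then $w'=\Theta w$, and $(n,H,k,g,v)\to(1,0,0,0,0)$ at both ends. The field equations are

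$$n'=nH-k-g, \tag{2.1}$$

$$p\equiv k+g-v=n^2+2nH-1, \tag{2.2}$$

$$\phi''+\Theta\phi'=r^2V_\phi-2k/\phi. \tag{2.3}$$

Here $p/r^2$ is the radial pressure. The definitions and (2.3) give

$$k'=-2k\left(S-\frac{\phi'}\phi\right),\qquad (v-g)'=2nv+2\Theta g+2k\frac{\phi'}\phi. \tag{2.4}$$

Differentiating (2.2), we then obtain

$$H'=2k-v-\Theta H,\qquad S'=2k-1-\Theta S, \tag{2.5}$$

$$\Theta'=1+2k-2v-\Theta^2=\Theta^2-1-2D, \tag{2.6}$$

$$(p/r^2)'=-2\,[kH+g(H+2n)]/r^2. \tag{2.7}$$

### B. Models and a priori bounds

Suppose that $0\le\phi_1<\phi_0$ and $V\ge0$ on $[\phi_1,\phi_0]$. We call the region $\phi>\phi_1$, written $\tau<\tau_1$, a *core*. For a nonnegative potential we may take $\phi_1=0$, and the core is the whole star.

For (1.1) we use the variables of [7]: $\tilde\mu=\mu/(\sqrt\lambda m)$, $\kappa=m^2G/\lambda$ and $\tilde\phi=\sqrt\lambda\,\phi/m$. If $\tilde\mu^2\le2$, then $V_3\ge0$ everywhere. Otherwise $V_3\ge0$ for

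$$\tilde\phi\ge\tilde\phi_*=\tfrac12\left(\tilde\mu+\sqrt{\tilde\mu^2-2}\right).$$

**Lemma.** *For any potential, every star satisfies*

$$\Theta\ge1,\quad H>0,\quad p>0,\quad -1<S<\tfrac12,\quad k\le\tfrac9{10},\quad A<\tfrac73.$$

*In a core, $\Theta\le\Theta_0\equiv\sqrt{14/5}$.*

*Proof.* By (2.6), $\Theta'\le\Theta^2-1$. If $\Theta$ fell below $1$, it could not tend to $1$ at infinity. Hence $\Theta\ge1$.

Next, $[w(S+1)]'=w(2k+\Theta-1)>0$, and $w$ vanishes at the center. Thus $S>-1$ and $2H=\Theta+S>0$. By (2.7), $p/r^2$ decreases strictly to zero, so $p>0$.

To bound $k$, put $x=S+1$ and $X=2k-F(x)$, where

$$F=3x-\tfrac65x^2\quad(x\le1),\qquad F=\tfrac95\quad(x\ge1).$$

For $x<1$ we have $x'\ge2k-x$, $k'\le2(1-x)k$ and $F_x>0$. Therefore

$$X'\le2(1-x)(X+F)-F_x\,(X+F-x)=-\left(1-\tfrac25x\right)X-\tfrac{12}{25}x^3.$$

For $x\ge1$ we have $X'=2k'\le0$. So $X$ cannot increase while it is positive. Since $X\to0$ at the center, $X\le0$ and $k\le9/10$.

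Let $h(k)=2k-1-\ln2k$ for $k\ge1/2$, and $h=0$ otherwise. By (2.4) and (2.5), $S^2+h$ is nonincreasing wherever $S>0$. At $S=0$ it is at most $0.8-\ln1.8<1/4$, so $S<1/2$. The inequality $p>0$ reads $3n^2+2nS>1$, which now gives $n>3/7$.

Finally, in a core (2.6) gives $\Theta'\le14/5-\Theta^2$, and $\Theta$ starts from $1$. ∎

The peak of $A$ thus stays below $7/3$ along every sequence of stars. We shall use the redshift to measure the strength of gravity instead.

### C. Stability analysis via a comparison equation

Let $4\pi q(t,r)$ be the charge inside radius $r$, and let $\mathcal M=r(1-A^{-2})$. For time-dependent spherical fields the Hamiltonian constraint is

$$\mathcal M_r=r^2\left[(1-\mathcal M/r)(B+B_1)+V\right], \tag{2.8}$$

$$B=\frac12\left(\phi_r^2+\frac{q_r^2}{r^4\phi^2}\right),\qquad B_1=\frac{A^2}{2\alpha^2}\left(\phi_t^2+\frac{q_t^2}{r^4\phi^2}\right).$$

The mass $4\pi\mathcal M(\infty)$ obtained from (2.8) is the Hamiltonian [17]. Expand $\mathcal M(\infty)$ about a star, at fixed total charge, to second order in $\eta=\delta\phi$ and $\delta q$. This gives a potential part $\mathcal E$ and a kinetic part determined by

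$$\mathcal T=\int\frac{A}{2\alpha}\left(r^2\eta^2+\frac{\delta q^2}{r^2\phi^2}\right)dr.$$

Modes proportional to $e^{i\Omega t}$ are the stationary points of $\mathcal E-\Omega^2\mathcal T$. This is the pulsation problem of [4,5] in variational form.

To compute $\mathcal E$, impose (2.8) with the multiplier $\sigma=\alpha A$:

$$\mathcal A=\int\left\{\sigma\left[r^2(A^{-2}B+V)-\mathcal M_r\right]-\omega q_r\right\}dr. \tag{2.9}$$

The star has $\sigma_r=r\sigma B$ and $q_r=\omega r^2A\phi^2/\alpha$, and it is a stationary point of $\mathcal A+\mathcal M(\infty)$. Hence $\mathcal E$ is the quadratic part of $\mathcal A$ on perturbations obeying the linearized constraint. With (2.3), that constraint integrates to $\sigma\,\delta\mathcal M=\sigma r^2A^{-2}\phi_r\eta+\omega\,\delta q$, or

$$2n\gamma=\phi'\eta+\omega\,\delta q/w,\qquad\gamma\equiv\delta A/A. \tag{2.10}$$

Writing $a=\delta q_r/q_r$ and $b=\eta/\phi$, we find

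$$\mathcal E=\int w\Big[\tfrac12(\eta'-2\gamma\phi')^2+k(a-2b-2\gamma)^2+\tfrac12r^2\Big(V_{\phi\phi}-\frac{\omega^2}{\alpha^2}\Big)\eta^2-4(k+g)\gamma^2-4k\gamma b\Big]d\tau.$$

The last three terms are bounded by a multiple of $\mathcal T$. At large $r$ their negative part is arbitrarily small relative to $\mathcal T$, because $\omega<m$ and $\phi$ decays exponentially. The first two terms control the derivatives on bounded sets.

Consequently $\mathcal E$, closed from compactly supported perturbations, defines a semibounded self-adjoint operator whose negative spectrum is discrete. We denote by $N_u$ the number of eigenvalues $\Omega^2<0$, and call the star stable if $N_u=0$. By the min–max principle, $N_u$ is at least the dimension of any space of test perturbations on which $\mathcal E$ is negative definite.

**Theorem 1.** *For any potential, let $\Pi$ be a nonzero solution of*

$$\left(\frac Dw\,\Pi'\right)'+2\,\frac Dw\,\Pi=0. \tag{2.11}$$

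*If $\Pi'$ has $j+1$ zeros, then $N_u\ge j$.*

In flat spacetime, (2.11) comes from the classical substitution $\eta\propto\Pi\phi_r$ based on the translation mode. Our proof uses Lagrangian displacements, as in Chandrasekhar's treatment of fluids [18]. The idea of bounding the energy by a scalar form follows the reduced operator of [14].

*Proof. Step 1: removing the potential.* Let $s$ be proper radial length. Up to a boundary term, (2.9) equals

$$\int\left\{\alpha\left[r^2\left(\frac{\phi_s^2}2+\frac{q_s^2}{2r^4\phi^2}+V\right)-1-r_s^2\right]-2rr_s\alpha_s-\omega q_s\right\}ds. \tag{2.12}$$

This is invariant under radial reparametrization. It is linear in $\alpha$, and variation of $\alpha$ gives the constraint. Its quadratic part on perturbations obeying (2.10) therefore depends neither on the radial gauge nor on $\delta\alpha$.

Keep $\phi$ and $\alpha$ fixed at each $\tau$, and make the compactly supported change

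$$r\to(1+y)r,\qquad ds\to(1+e)\,ds,\qquad q\to q+2wu/\omega.$$

At fixed $r$, this is the perturbation

$$\eta=-\frac{y\phi'}n,\qquad\omega\,\delta q=2w\left(u-\frac{ky}n\right),\qquad n\gamma=ne-y'-ny+\frac{yn'}n.$$

By (2.1), the constraint (2.10) becomes

$$y'=ne+Sy-u. \tag{2.13}$$

Let $\nu$ be the relative change of the charge density $q_s/r^2$. Since $\omega q'=2wk$, to first order

$$\nu=\frac{(wu)'}{wk}-e-2y. \tag{2.14}$$

Put $U=1+k-v$, which equals $\Theta^2-D$ by (2.2). Then (2.12) is exactly $\int w\mathcal L\,d\tau$, with

$$\mathcal L=k(1+e)(1+y)^2\nu^2-(1+e)\left[1+(U-1)(1+y)^2\right]-\frac{U(1+y)^2+2\Theta(1+y)y'+y'^2}{1+e}.$$

The quadratic part of $\mathcal L$ is

$$k\nu^2-(2U-1)y^2-2\Theta yy'-y'^2+2e(y+\Theta y')-Ue^2.$$

By (2.6), $\Theta'+\Theta^2=2U-1$. So the second and third terms, multiplied by $w$, sum to $-(w\Theta y^2)'$. We obtain

$$\mathcal E=\int w\left[k\nu^2+De^2+2ey-(y'-\Theta e)^2\right]d\tau. \tag{2.15}$$

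*Step 2: the test perturbations.* For the moment let $\Pi$ be any smooth function of compact support. Put $e=\Pi'/w$ and $\nu=0$. Solve the linear system (2.13), (2.14) for $(y,u)$, starting from zero to the left of the support.

To the right of the support, $\zeta=ry/\alpha$ obeys

$$\alpha^2\zeta'=-wu,\qquad(\alpha^2\zeta')'=-2\alpha^2k\zeta.$$

Since $k$ decays exponentially in $r$, $wu$ has a limit, which is proportional to the change of total charge. We require this limit to vanish. This is one linear condition on $\Pi$.

With that condition, $y=O(1/r)$ and $u=O(k/r)$. Cut off $(y,u)$ over a distant unit interval of $\tau$, and recompute $e$ and $\nu$ from (2.13) and (2.14). There $y$, $y'$, $e$ and $\nu$ are all $O(1/r)$, so the cutoff changes (2.15) by $O(1/r)$. We may therefore use the uncut solution.

Since $\int2wey\,d\tau=-\int2\Pi y'\,d\tau$, completing the square gives

$$\mathcal E=\int\frac{D\Pi'^2-2\Theta\Pi\Pi'+\Pi^2}{w}\,d\tau-\int w\left(y'-\Theta e+\frac\Pi w\right)^2d\tau.$$

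By (2.6), $(\Theta/w)'+1/w=-2D/w$. A further integration by parts yields

$$\mathcal E\le\mathcal J[\Pi]\equiv\int\frac Dw\left(\Pi'^2-2\Pi^2\right)d\tau. \tag{2.16}$$

Hence, if $\mathcal J$ is negative definite on a space of dimension $j+1$, then $N_u\ge j$.

*Step 3: counting.* Now let $\Pi$ solve (2.11), and note that $D>0$ by the Lemma. Take $j+1$ consecutive zeros of $\Pi'$, with $j\ge1$. On the interval they span, $\Pi$ is a Neumann eigenfunction with eigenvalue $2$ and $j$ nodes.

By Sturm's theorem, the first $j+1$ Neumann eigenfunctions span a space on which this interval's contribution to $\mathcal J$ is nonpositive. It vanishes only on multiples of $\Pi$. Extend these functions by constants. Since $\Pi\ne0$ at the endpoints, $\mathcal J$ becomes negative definite.

Finally, $\int(D/w)\,d\tau$ is finite, because $D=O(r^4)$ at the center and $D\to0$ at infinity. The functions can thus be cut off and smoothed at arbitrarily small cost. ∎

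We call the interval between consecutive zeros of $\Pi'$ a *cycle*. The variables $R=-D\Pi'/\Pi$ and $T=-1/R$ obey

$$R'=\frac{R^2}D+2D+\Theta R,\qquad T'=\frac1D+2DT^2-\Theta T. \tag{2.17}$$

In a core $\Theta<2\sqrt2$, so both are increasing. In each cycle $R$ runs from $0$ through $\pm\infty$ back to $0$. Theorem 1 says that at most $N_u$ consecutive cycles fit inside a star.

## III. Stability of gravitating Q-balls and boson stars

### A. Nonnegative potentials, including $\tilde\mu^2\le2$

A star traces a curve in the $(\ln\alpha,\phi)$ plane. We measure its length by

$$d\ell=\sqrt D\,d\tau=\sqrt{(d\ln\alpha)^2+4\pi G\,d\phi^2}.$$

**Theorem 2.** *The length of any core is at most $4.4\,(N_u+1)$.*

*Proof.* We first show that a cycle, or part of one, lying in a core has length less than $4.4$. We divide the cycle into three stages.

*(i) $0\le R\le9/4$.* Put $x=\sqrt{R/D}$. By (2.17) and $\Theta\ge1$,

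$$(\sqrt R)'\ge\tfrac12\sqrt D\,(x^3+x+2/x).$$

The bracket is smallest at $x^2=2/3$, where it exceeds $3.8$. This stage has length less than $3/3.8<0.79$.

*(ii) $-4/9\le T\le25/36$.* For $T\le0$ we have $T'\ge1/D$. For $T\ge0$, completing the square gives

$$T'\ge\frac{1-\Theta_0^2/8}{D}=\frac{13}{20D}.$$

Hence, over this stage,

$$I_-\equiv\int\frac{d\tau}D\le\frac49+\frac{20}{13}\cdot\frac{25}{36}<1.23^2.$$

Let $I_+=\int D\,d\tau$. By the Cauchy–Schwarz inequality, the duration of the stage is at most $\sqrt{I_-I_+}$. Since $2D=\Theta^2-1-\Theta'$ and $1\le\Theta\le\Theta_0$,

$$I_+\le\tfrac9{10}\sqrt{I_-I_+}+\tfrac12(\Theta_0-1)\le1.107\sqrt{I_+}+0.337.$$

Thus $\sqrt{I_+}<1.36$. By Hölder's inequality, the length is at most $I_-^{1/4}I_+^{3/4}<1.76$.

*(iii) $-36/25\le R\le0$.* With $x=\sqrt{-R/D}$,

$$-(\sqrt{-R})'\ge\tfrac12\sqrt D\,(x^3-\Theta_0x+2/x).$$

The bracket is smallest at $6x^2=\Theta_0+\sqrt{\Theta_0^2+24}$, where it exceeds $1.3$. This stage has length less than $2.4/1.3<1.85$.

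The three bounds sum to $4.4$. Now start a solution of (2.11) with $\Pi'=0$ at any point of the core. By Theorem 1, the rest of the core consists of at most $N_u$ complete cycles and one incomplete cycle. Letting the starting point tend to the center proves the theorem. ∎

We next relate the central field to the redshift.

**Theorem 3.** *If $V\ge0$, every star satisfies $\ln(1+z_c)>4\pi G\phi_0^2$.*

*Proof.* Put

$$P=\frac{\alpha^2p}{\omega^2r^2}=\frac{\phi^2p}{2k}.$$

By (2.7) and (2.2), in any core

$$P'=-\frac{\phi^2}k(Hv+2ng)\le-\frac nk(\phi\phi')^2.$$

At the center $g/k\to0$ and $v\ge0$, so $P\le\Phi$ there. Since $P>0$, the integral of $(n/k)(\phi\phi')^2$ over the core is at most $\Phi$. With $\Phi_1=\phi_1^2/2$, the Cauchy–Schwarz inequality gives

$$\int_{-\infty}^{\tau_1}\frac kn\,d\tau\ge\frac{(\Phi-\Phi_1)^2}{\Phi}\ge\Phi-2\Phi_1. \tag{3.1}$$

By (2.1), $(\ln\alpha A)'=(k+g)/n$. Therefore $\ln(1+z_c)=\int(k+g)\,d\tau/n$. Take $\phi_1=0$ in (3.1), and note that $g\not\equiv0$. ∎

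The length of a curve is at least the distance between its endpoints, so Theorems 2 and 3 give (1.2). For a stable star they imply $1+z_c\le\exp(4.4)$ and $\Phi^2+\Phi<4.4^2$, whence $\Phi<3.93$.

**Corollary.** *For every nonnegative potential, a radially stable star satisfies*

$$z_c<81,\qquad\phi_0<0.56\,G^{-1/2}. \tag{3.2}$$

No nonnegative potential can produce a stable island beyond these values. For (1.1) with $\tilde\mu^2\le2$, stability requires $\tilde\phi(0)<0.56/\sqrt\kappa$.

### B. Large central field, including $\tilde\mu^2>2$

For $\tilde\mu^2>2$ we apply Theorem 2 to the core $\tilde\phi>\tilde\phi_*$. Since $4.4/\sqrt{4\pi}<1.25$, every star on every branch satisfies

$$\tilde\phi(0)<\tilde\phi_*+\frac{1.25\,(N_u+1)}{\sqrt\kappa}. \tag{3.3}$$

In fact $N_u$ grows at least quadratically with the central field. The reason is that a long core must stay close to

$$S=0,\qquad k=\tfrac12,\qquad\Theta=\sqrt2,\qquad g=v=0. \tag{3.4}$$

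These values describe the singular self-similar star of a stiff fluid [19], for which $A^2=2$ and $\alpha\propto r$. We measure the distance from it by

$$\Delta^2=S^2+(2k-1)^2+(\Theta-\sqrt2)^2.$$

From now on, $C$ denotes positive absolute constants, independent of the potential and of the star.

**Theorem 4.** *Consider a core with $\phi_1>0$, and put $\Lambda=1+\ln(\phi_0/\phi_1)$. It contains an interval $I$ of $\tau$, possibly empty, such that*

$$\int_I(\Delta^2+g+v)\,d\tau\le C\Lambda,\qquad\Phi-2\Phi_1\le C(|I|+\Lambda). \tag{3.5}$$

*Moreover, for every $0<\varepsilon<1$,*

$$N_u\ge\frac{\sqrt3}\pi(1-\varepsilon)(\Phi-2\Phi_1)-\frac{C\Lambda}\varepsilon. \tag{3.6}$$

*Proof.* By the Lemma, $S$, $k$, $\Theta$, $H$, $n$, $1/n$ and $v-g=k-p$ are bounded in the core by absolute constants. Also, $\int|\phi'/\phi|\,d\tau\le\Lambda$ there. Integrating the second equation of (2.4) gives

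$$\int_{-\infty}^{\tau_1}(v+g)\,d\tau\le C\Lambda. \tag{3.7}$$

Let $\tau_0$ be the first point at which $k=1/4$, or $\tau_1$ if the core has no such point. Put $I=(\tau_0,\tau_1)$.

Before $\tau_0$, $S$ cannot reach $-1/4$, because at that value $S'\le-\frac12+\frac14\Theta_0<0$. Hence $k'\ge k/2-|\phi'/\phi|/2$ before $\tau_0$, and $\int_{-\infty}^{\tau_0}k\,d\tau\le C\Lambda$. With (3.1),

$$\int_I\frac kn\,d\tau\ge\Phi-2\Phi_1-C\Lambda. \tag{3.8}$$

This proves the second inequality of (3.5). If $I$ is empty, (3.6) follows as well, so assume that it is not.

Put $L=\frac12S^2+k-\frac12\ln k$ and $\beta=\Theta-\sqrt2$. Equations (2.4)–(2.6) give

$$L'=-\Theta S^2+(2k-1)\,\phi'/\phi,$$

$$[(2k-1)S]'=(2k-1)^2-\Theta S(2k-1)-4kS^2+4kS\,\phi'/\phi,$$

$$\tfrac12(\beta^2)'=-(\Theta+\sqrt2)\beta^2+\beta(2k-1)-2\beta v.$$

We integrate these over $I$ in turn.

- Since $L>0$ and $L(\tau_0)\le C$, the first gives $\int_IS^2\,d\tau\le C\Lambda$.
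- The second, with Young's inequality, then gives $\int_I(2k-1)^2\,d\tau\le C\Lambda$.
- The third, with Young's inequality and (3.7), gives $\int_I\beta^2\,d\tau\le C\Lambda$.

This completes the proof of (3.5).

Since $2H=\Theta+S$ and $2n=\Theta-S$, we have

$$\left|D-\tfrac12\right|\le C\Delta+g,\qquad\frac kn\le\frac1{\sqrt2}+C\Delta.$$

Using $1/D\ge2-4(D-\frac12)$ in (2.17), we find

$$R'\ge2R^2+\sqrt2R+1-C(1+R^2)(\Delta+g).$$

Introduce a continuous Prüfer angle $\psi$ by $4R=\sqrt6\tan\psi-\sqrt2$, starting from $R(\tau_0)=0$. Then $2R^2+\sqrt2R+1=\frac34\sec^2\psi$, and so

$$\psi'\ge\sqrt{\tfrac32}-C(\Delta+g)\ge\sqrt3\,(1-\varepsilon)\frac kn-\frac C\varepsilon\Delta^2-Cg.$$

Each cycle increases $\psi$ by $\pi$. By Theorem 1, the total increase over $I$ is at most $\pi(N_u+1)$. Inserting (3.5) and (3.8) gives (3.6). ∎

Suppose now that $V\ge0$ at large field. For large $\Phi$ we may choose $\Phi_1=\ln\Phi$ and $\varepsilon=\sqrt{\ln\Phi/\Phi}$, which proves (1.3). For (1.1) it reads

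$$N_u\ge\left(4\sqrt3-o(1)\right)\kappa\,\tilde\phi(0)^2\qquad(\tilde\phi(0)\to\infty), \tag{3.9}$$

with the same coefficient for all $\tilde\mu$.

By (3.5), $|I|\ge\Phi/C$ for large $\Phi$, and the mean square deviation from (3.4) on $I$ is $O(\ln\Phi/\Phi)$. Q-balls and boson stars thus develop the same core, whatever the potential.

### C. Boson stars

We finally use the free field $V=m^2\phi^2/2$ to show that Theorem 3 is optimal. Bizoń and Wasserman proved that a nodeless, monotone solution with $\omega<m$ and an exponential tail exists for every value of $\omega/(m\alpha(0))>1$ (Theorem 2.1 and Proposition 6.1 of [20]). These stars have arbitrarily large $z_c$.

For this potential $v/k=m^2\alpha^2/\omega^2$, which increases outward. Equations (2.3) and (2.5) give

$$(w\phi')'=\frac{2w(v-k)}\phi,\qquad(wH)'=w(2k-v),\qquad[w(H+\phi\phi')]'=w(v+2g).$$

Because $\Theta\ge1$, we also have $\int_\tau^\infty d\bar\tau/w\le1/w(\tau)$.

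Consider first the region $\phi>1$, if it is present. Integrating the third equation twice and using (3.7), we find

$$\int H\,d\tau\le\Phi+\int(v+2g)\,d\tau\le\Phi+C(1+\ln\phi_0).$$

The region $\phi\le1$ splits into at most three intervals, on all of which $H<2$.

- Where $v/k\le1/2$, the function $w(H+2\phi')$ is nonincreasing. Hence $\int H\,d\tau\le2+\sup H$.
- Where $1/2\le v/k\le2$, $\alpha$ changes by at most a factor $2$. Hence $\int H\,d\tau\le\ln2$.
- Where $v/k\ge2$, the function $wH$ is nonincreasing. Hence $\int H\,d\tau\le\sup H$.

The integral of $H$ over the whole star is $\ln(1+z_c)$. Therefore

$$\Phi<\ln(1+z_c)\le\Phi+C\,[1+\ln(1+\Phi)]. \tag{3.10}$$

It follows that $\ln(1+z_c)/\Phi\to1$ as $z_c\to\infty$. The coefficient $4\pi G$ in Theorem 3 cannot be increased.

## IV. Conclusion and discussion

We have bounded the number of growing radial modes of a gravitating Q-ball or boson star from below by the oscillations of a single equation, (2.11), in which the potential does not appear. For all nonnegative potentials this gives explicit limits on the redshift and central field of a stable star. For all potentials that are nonnegative at large field, it gives a common self-similar core and at least $(4\sqrt3-o(1))G\phi_0^2$ growing modes. The unified picture suggested numerically in [7] thus holds in a precise form for a much larger class of theories.

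Our criterion uses the redshift and the central field. We have not proved a threshold for the peak of $A$, which is bounded by $7/3$ even when $N_u$ diverges.

Some questions remain open. The constants in (3.2) are not optimal and do not locate the first turning point. We have not proved an upper bound on $N_u$ matching (1.3). When $V$ has a negative region, our explicit estimates control only the core, although Theorem 1 holds throughout the star. Nonlinear evolution and rotation require other methods.
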